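# Nonextensive term in Massieu functions from the structure factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonextensive term of a Massieu function in a periodic box has been related to the determinant of the fluctuation matrix, on the assumption that implicit finite-size effects are negligible. We calculate these effects and prove error bounds. For any dilute mixture with stable pair interactions of finite range $R$, they are given by a ring term built from the determinant of the bulk structure factor. In a box of side $L$ the implicit effects begin at order $L/R$ in the activity, whereas the error of the ring formula begins at order $\sqrt{2+\sqrt3}\,L/R-1$. The constant $\sqrt{2+\sqrt3}$ is optimal. For isotropic fluids we obtain the exact large-$L$ form of the implicit term, including its amplitude, from the poles of the structure factor. The examples are hard spheres, hard disks and the Ising lattice.

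## I. Introduction

A Massieu function $\tilde S$ computed from the partition function of a finite system differs from its thermodynamic counterpart $S$ by a nonextensive term. For a periodic box of side $L$ and volume $V=L^d$, Hoyuelos, Di Muro and Giménez [1] used a Taylor expansion in the fluctuations to obtain

$$\tilde S-S\simeq-\tfrac12\ln\det C+c_0, \tag{1}$$

where $C$ is the fluctuation matrix and $c_0$ is an undetermined constant. This is the leading *explicit* finite-size effect, caused by fixing extensive variables. It omits the *implicit* effects, caused by correlations that go around the box. Reference [1] attributes its discrepancies with simulations to these effects and leaves open the quantitative range of validity of Eq. (1).

Explicit effects are well understood. Their theory goes back to Lebowitz and Percus [2]; see also Ref. [3], and Ref. [4] for higher orders by steepest descent. Rigorous results include local limit theorems [5], low-density bounds on the finite-volume free energy [6], and precise large deviations [7].

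Less is known about implicit effects. Pratt and Haan [8] and Kolafa [9] used cluster expansions to construct approximations to them. Lüscher [10] expressed finite-volume mass shifts in field theory through diagrams that wind around the box, and we borrow from these works the idea of sorting graphs by winding. Differences between sums and integrals over wave vectors are used to correct simulations of Coulomb systems [11]. Cluster expansions also give exponentially small upper bounds [12]. We know of no earlier proof of an asymptotic formula for the implicit term of a fluid in $d\ge2$.

Here we show that at low density the implicit term is given by

$$\mathcal R_L=\frac12\left[\sum_{k\in(2\pi/L)\mathbb Z^d}-\;V\!\int\!\frac{d^dk}{(2\pi)^d}\right]\ln\det\chi(k), \tag{2}$$

where $\chi(k)$ is the bulk structure factor. The determinant in Eq. (1) involves only the mode $k=0$; Eq. (2) accounts for all modes. The main result, Eq. (14), combines both effects and has an error bound valid for all particle numbers and all $L>2R$. For isotropic fluids, Eqs. (20) and (21) then give the exact size of the term missing from Eq. (1).

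Section II fixes the notation and Sec. III contains the general derivation. Sections IV and V treat particle systems and the spin lattice, and Sec. VI states the conclusions.

## II. Basic equations and notation

Consider $r$ species of particles at a fixed temperature $T$, with $k_B=1$. They interact through stable, translation-invariant pair potentials $\phi_{ab}(x)$ that vanish for $|x|>R$. The Mayer functions are $f_{ab}=e^{-\phi_{ab}/T}-1$, and the box has side $L>2R$. Space may also be the lattice $\mathbb Z^d$; integrals over $x$ are then sums, and $k$ lies in the Brillouin zone.

Let $z=(z_1,\dots,z_r)$ be the activities, $\|z\|=\max_a|z_a|$, and $\Xi_L(z)$ the grand partition function. In the bulk, $p(z)=P/T$ and $\rho_a=z_a\,\partial p/\partial z_a$. We fix the numbers $N_a=V\rho_a(z)\ge1$ of the first $s$ species, with $0\le s\le r$. The two Massieu functions are

$$\tilde S=\ln\Big(\text{coefficient of }z_1^{N_1}\cdots z_s^{N_s}\text{ in }\Xi_L\Big),\qquad S=Vp-\sum_{a\le s}N_a\ln z_a, \tag{3}$$

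and $C_{ab}=V\partial\rho_a/\partial\ln z_b$ for $a,b\le s$. For $s=0$ their difference is purely implicit:

$$\Delta_L(z)=\ln\Xi_L(z)-Vp(z). \tag{4}$$

We use the bulk Mayer expansions in powers of $z$.

- The density $\rho_a$ is the sum of connected graphs with one root.
- The truncated pair density $\rho_a\rho_bh_{ab}(x)$ is the sum of connected graphs with two roots.
- The direct correlation function $c_{ab}(x)$ is the sum of connected two-rooted graphs in which no vertex separates the roots and every other vertex can reach each root without passing through the other. Its roots carry no activity.

Cutting at the separating vertices gives the Ornstein–Zernike equation $h=c+c*\rho h$, where $\rho$ is the diagonal matrix of densities. Thus

$$\chi(k)=1+\rho\hat h(k)=[1-\rho\hat c(k)]^{-1}. \tag{5}$$

The letters $A$ and $\delta$ denote positive constants, independent of $L$, whose values may change from line to line. We need one standard fact (Ch. 4 of Ref. [13]; Theorems 2.1–2.3 of Ref. [14]). There is a $z_*>0$ such that, for complex $\|z\|\le z_*$, the series for $V^{-1}\ln\Xi_L$, $p$, $\rho_a/z_a$ and $h_{ab}(x)$ converge and are bounded uniformly in $L$ and $x$.

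We also use the Schwarz lemma. If $g$ is analytic and bounded by $A$ for $\|z\|\le z_*$, and its Taylor series has no term of degree less than $n$, then

$$|g(z)|\le A\,(\|z\|/z_*)^n. \tag{6}$$

Edges have length at most $R$, so $h(x)$ has no term of degree less than $|x|/R-1$. By Eq. (6) it decays exponentially. After reducing $z_*$, we may therefore assume $\int|\rho h|\le1/3$ in operator norm. Then $c$ is bounded and $\int|\rho c|\le1/2$. Define

$$\ell(x)=\sum_{j\ge1}\frac1j\operatorname{tr}(\rho c)^{*j}(x),\qquad \mathcal R_L=\frac V2\sum_{w\in\mathbb Z^d\setminus0}\ell(Lw). \tag{7}$$

Since $\hat\ell=\ln\det\chi$, Poisson summation gives Eq. (2). In the continuum, Eq. (2) is understood with a Gaussian cutoff that is removed at the end.

The function $\ell(x)$ is analytic in $z$, is bounded, and has no term of degree less than $|x|/R$. Set

$$z_0=z_*/2,\qquad \epsilon=\|z\|/z_0.$$

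By Eq. (6), $\mathcal R_L$ is analytic and bounded by $AV$ for $\epsilon\le1$.

## III. Nonextensive term and the structure factor

### A. Open system

We begin with $s=0$. The function $\ln\Xi_L$ is a sum over labelled connected graphs placed in the periodic box, and a graph with $n$ vertices has degree $n$ in $z$.

Because $L>2R$, each edge has a unique displacement vector of length at most $R$. Along a closed walk the displacements add up to $Lw$, with $w\in\mathbb Z^d$. These winding vectors form a group $\mathcal W$. Unfold the configuration periodically into infinite space, and let $\tilde G$ be one connected component of the result. We divide the configurations into three classes.

**(i) No winding.** If $\mathcal W=0$, then $\tilde G$ is a finite copy of the graph. Conversely, every bulk configuration folds into one of this class, with the same weight. The class sums to $Vp$.

**(ii) Necklaces.** If $\mathcal W=w\mathbb Z$ with $w\ne0$, then $\tilde G$ is an infinite chain of period $Lw$. Call a vertex a *node* if its removal separates the two ends of the chain. A necklace is a configuration with $j\ge1$ nodes per period.

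The nodes are ordered along the chain. Each remaining part of $\tilde G$ is attached to one node or to two consecutive nodes, since otherwise it would bypass a node. A node together with the parts attached only to it is a graph of $\rho$. The parts and the edge, if any, joining two consecutive nodes form a graph of $c$.

Choose a starting node and a direction, which can be done in $2j$ ways. This turns the necklace into a sequence of $j$ graphs of $\rho$ alternating with $j$ graphs of $c$, with total displacement in $L\mathbb Z^d\setminus0$. Conversely, every such sequence folds into a necklace with exactly $j$ nodes; the condition $L>2R$ excludes loops and double edges. The position of the starting node gives a factor $V$. Hence the necklaces sum to

$$\sum_{j\ge1}\frac V{2j}\sum_{w\ne0}\operatorname{tr}(\rho c)^{*j}(Lw)=\mathcal R_L. \tag{8}$$

**(iii) All other configurations.** These sum to $\Delta_L-\mathcal R_L$. The three identities hold order by order in $z$, and at each order the sums are finite. We now show that a graph of class (iii) has at least $\gamma L/R-1$ vertices, where

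$$\gamma=\sqrt{2+\sqrt3}\approx1.932.$$

Suppose first that $\mathcal W=w\mathbb Z$ and there is no node. Measure heights along $w$. For every $y$, the vertices of $\tilde G$ with height in $[y,y+R)$ separate the two ends, so there are at least two of them. Their number, averaged over $y$, is $nR/(L|w|)$. Therefore $n\ge2L/R$.

Suppose next that $\mathcal W$ has rank at least two. The fundamental cycles of a spanning tree generate $\mathcal W$, so two of them have independent winding vectors. Their union has at most $n+1$ edges. If they share no edge, its total length is at least $2L$.

Otherwise the union consists of three paths joining the same two vertices. Their displacements $v_1,v_2,v_3$ are the corners of a nondegenerate triangle whose sides belong to $L\mathbb Z^d$. The area $\mathcal A$ of this triangle is at least $L^2/2$. The sum $\Sigma$ of its squared sides is an even multiple of $L^2$ and is at least $3L^2$, so $\Sigma\ge4L^2$.

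Project the $v_i$ onto the plane of the triangle and regard them as complex numbers. For the appropriate sign in $\omega=e^{\pm2\pi i/3}$,

$$\big(|v_1|+|v_2|+|v_3|\big)^2\ge|v_1+\omega v_2+\omega^2v_3|^2=\tfrac12\Sigma+2\sqrt3\,\mathcal A\ge\gamma^2L^2. \tag{9}$$

This is the classical Fermat–Torricelli bound. It gives $(n+1)R\ge\gamma L$, as claimed.

Any winding graph has $n\ge L/R$. Both $\Delta_L$ and $\mathcal R_L$ are bounded by $AV$, so the Schwarz lemma gives, for all complex $z$ with $\epsilon\le1$ and all $L>2R$,

$$|\Delta_L|\le AV\epsilon^{L/R},\qquad |\Delta_L-\mathcal R_L|\le AV\epsilon^{\gamma L/R-1}. \tag{10}$$

The constant $\gamma$ cannot be increased for $d\ge2$. To see this, take penetrable spheres, with $f=\tau\in(-1,0)$ for $|x|\le R$. Join the points $0$, $Le_1$ and $Le_2$ to their Fermat point. The three segments have total length $\gamma L$. Dividing them into steps shorter than $R$ gives a set of class (iii) configurations of positive measure, with $n\le\gamma L/R+2$ vertices and $n+1$ edges.

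Every graph of class (iii) has at least $n+1$ edges, because a winding graph with a single cycle is a necklace. The coefficient of $z^n$ in $\Delta_L-\mathcal R_L$ is thus a polynomial in $\tau$ whose $\tau^{n+1}$ coefficient is positive. For all but countably many $\tau$, it is nonzero for every large integer $L/R$.

### B. General derivations

Let $s$ be arbitrary and let $z$ be real and positive. Write $ze^{i\theta}$ for the activities with $z_a$ replaced by $z_ae^{i\theta_a}$ for $a\le s$. Cauchy's formula gives

$$e^{\tilde S-S}=\int_{[-\pi,\pi]^s}\frac{d^s\theta}{(2\pi)^s}\,e^{\Phi(\theta)+\Delta_L(ze^{i\theta})}=Q\,\big\langle e^{\Delta_L}\big\rangle_\theta. \tag{11}$$

Here

$$\Phi(\theta)=V[p(ze^{i\theta})-p(z)]-i\sum_{a\le s}N_a\theta_a,\qquad Q=\int\frac{d^s\theta}{(2\pi)^s}\,e^{\Phi},$$

and $\langle\cdot\rangle_\theta$ is the average with the normalized complex weight $e^\Phi/Q$. Both $Q$ and this weight depend only on the equation of state.

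To control the weight, compare $\Phi$ with $\Phi_{\rm id}=\sum_aN_a(e^{i\theta_a}-1-i\theta_a)$. Writing $p=\sum_{\vec n}b_{\vec n}z^{\vec n}$, we have

$$\Phi-\Phi_{\rm id}=V\sum_{\vec n}b_{\vec n}z^{\vec n}\Big[e^{i\vec n\cdot\theta}-1-\sum_{a\le s}n_a(e^{i\theta_a}-1)\Big]. \tag{12}$$

The bracket vanishes when the degree $|\vec n|$ is 1, and its modulus never exceeds $|\vec n|\sum_an_a\theta_a^2$. Hence $|\Phi-\Phi_{\rm id}|\le A\epsilon\sum_aN_a\theta_a^2$. For small $\epsilon$ it follows that

$$|e^\Phi|\le e^{-\sum_aN_a\theta_a^2/10},\qquad Q=Q_{\rm id}[1+O(\epsilon)],\qquad Q_{\rm id}=\prod_{a\le s}\frac{N_a^{N_a}e^{-N_a}}{N_a!}. \tag{13}$$

Since $Q_{\rm id}\ge\delta\prod_aN_a^{-1/2}$, we obtain $|\langle g\rangle_\theta|\le A\max_\theta|g|$ for every function $g$, uniformly in the $N_a$.

Now expand $e^{\Delta_L}$ in Eq. (11). By Eq. (10), $\Delta_L$ is uniformly small. The quadratic terms are $O(V^2\epsilon^{2L/R})$, which is $O(V\epsilon^{\gamma L/R})$ because $\gamma<2$. This proves the main result. There is an $\epsilon_0>0$ such that, uniformly for $\epsilon\le\epsilon_0$, $L>2R$ and $N_a\ge1$,

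$$\boxed{\;\tilde S-S=\ln Q+\langle\mathcal R_L\rangle_\theta+O\big(V\epsilon^{\gamma L/R-1}\big).\;} \tag{14}$$

The first term is the entire explicit effect. By Eq. (13), Laplace's method applies to it and gives the usual asymptotic series

$$\ln Q\sim-\tfrac12\ln\det(2\pi C)+\sum_{j\ge1}\frac{\alpha_j(z)}{V^j}, \tag{15}$$

whose coefficients depend only on derivatives of $p$. Thus $c_0=-\frac s2\ln2\pi$ in Eq. (1). Appendix C shows that this series also describes $\tilde S-S$ beyond low density.

When all particle numbers are fixed, $\det C=\det\chi(0)\prod_aN_a$. The excess term of Ref. [1] is then $-\frac12\ln\det\chi(0)$. It corresponds to removing from the sum in Eq. (2) the mode $k=0$, which cannot fluctuate in a closed system.

## IV. Particle system

We now take one species in the continuum, with $d\ge2$.

### A. Ideal case

Without interactions, $\Delta_L=\mathcal R_L=0$ and $Q=Q_{\rm id}$. Equation (14) holds with no error, and Eq. (15) is Stirling's series.

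### B. Nonideal case

Let the potential be isotropic. Choose as unit of length its true range, the smallest radius outside which $f$ vanishes almost everywhere. Define the even function

$$D(m)=1-\rho\int c(x)\,e^{mx_1}\,d^dx, \tag{16}$$

so that $\chi(k)=1/D(m)$ when $k^2=-m^2$.

Consider a graph of $c(x)$ with $|x|>1$, and measure heights along $x$. For $0<y\le|x|-1$, the window $[y,y+1)$ separates the roots, so it contains at least two other vertices. Averaging over $y$ shows that the degree of the graph is at least $2|x|-2$. The term of degree zero is $f$. Therefore

$$|c(x)-f(x)|\le A\,\epsilon^{\max(1,\,2|x|-2)}. \tag{17}$$

Put $\Lambda=\ln(1/\epsilon)$. Integrating Eq. (17) gives, uniformly for $|\operatorname{Re}m|\le6\Lambda/5$,

$$D(m)=1-\rho\int f(x)\,e^{mx_1}\,d^dx+O(\epsilon^{1/5}). \tag{18}$$

The $f$ term is at most $A\epsilon\,e^{|\operatorname{Re}m|}$, so every zero in this strip has $|\operatorname{Re}m|\ge\Lambda-A$. Also, $D\to1$ as $|\operatorname{Im}m|\to\infty$, so each narrower strip contains finitely many zeros.

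Appendix A proves that, for small $z$, there is a zero with $0<\operatorname{Re}m<6\Lambda/5$. Let $1/\xi$ be the smallest positive real part of a zero. The length $\xi$ is the correlation length, defined as usual by the pole of $\chi$ nearest the real axis [15].

Fix such a small $z$. Choose $\kappa\in(1/\xi,6\Lambda/5)$ different from the real part of every zero. Let $m_j$ be the zeros with $0<\operatorname{Re}m_j<\kappa$, repeated according to multiplicity. Appendix A also proves that

$$\ell(x)=2\sum_j\Big(\frac{m_j}{2\pi|x|}\Big)^{d/2}K_{d/2}(m_j|x|)+O(e^{-\kappa|x|}), \tag{19}$$

where $K_{d/2}$ is a modified Bessel function. From here to the end of the section, constants may depend on $z$.

Both $\sqrt2/\xi$ and $\gamma\Lambda$ exceed $\kappa$. Hence only the $2d$ nearest images in Eq. (7) matter, and the error in Eq. (10) is negligible:

$$\boxed{\;\Delta_L=2d\sum_j\Big(\frac{m_jL}{2\pi}\Big)^{d/2}K_{d/2}(m_jL)+O(Ve^{-\kappa L}).\;} \tag{20}$$

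The residues of $\chi$, which fix the amplitude of the pair correlations, do not appear. For large $L$ each zero contributes $d\,(m_jL/2\pi)^{(d-1)/2}e^{-m_jL}$. Distinct exponentials cannot cancel identically, so $|\Delta_L|\,L^{-(d-1)/2}e^{L/\xi}$ is bounded and does not tend to zero.

For fixed $N$ we must average over $\theta$. Assume that the zeros with $\operatorname{Re}m_j=1/\xi$ are simple, and choose $\kappa$ so that they are the only ones retained. They depend analytically on the activity, and Eq. (20) holds uniformly at $ze^{i\theta}$ for $|\theta|\le\theta_0$. By Eq. (13), larger angles contribute $O(e^{-\delta V})$, which is negligible for $d\ge2$.

Put $\theta=t/\sqrt C$ and $\dot m_j=z\,dm_j/dz$. Then

$$\Phi=-\frac{t^2}2+O\Big(\frac{|t|^3}L\Big),\qquad m_j(ze^{i\theta})L=m_jL+\frac{it\,\dot m_jL}{\sqrt C}+O\Big(\frac{t^2}L\Big).$$

The ratio $L/\sqrt C$ is bounded. After its value at $t=0$ is factored out, the integrand is therefore dominated by $Ae^{-\delta t^2+A|t|}$. The Gaussian integral gives, as $N\to\infty$ at fixed density,

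$$\tilde S-S=\ln Q+d\sum_j\Big(\frac{m_jL}{2\pi}\Big)^{\frac{d-1}2}\exp\Big(-m_jL-\frac{\dot m_j^2L^2}{2C}\Big)+O\big(L^{\frac{d-3}2}e^{-L/\xi}\big). \tag{21}$$

For dilute hard spheres in any dimension, Appendix B verifies the assumption of simple zeros. There are exactly two leading zeros, $m$ and $\bar m$. With the diameter as unit of length,

$$\operatorname{Re}m=\ln\frac1\rho+\frac{d+1}2\ln\ln\frac1\rho+O(1),\qquad\operatorname{Im}m\to\pi\quad(\rho\to0).$$

Let $\Gamma=N/C$ be the thermodynamic factor. The excess free energy of hard spheres in $d=3$ then satisfies

$$\frac{F_{\rm ex}-\tilde F_{\rm ex}}T=\ln\frac Q{Q_{\rm id}}+\frac3\pi\operatorname{Re}\big[mL\,e^{-mL}\big]+O(e^{-L/\xi}), \tag{22}$$

and that of hard disks satisfies

$$\frac{F_{\rm ex}-\tilde F_{\rm ex}}T=\ln\frac Q{Q_{\rm id}}+4\operatorname{Re}\Big[\sqrt{\frac{mL}{2\pi}}\;e^{-mL-\Gamma\dot m^2/(2\rho)}\Big]+O(L^{-1/2}e^{-L/\xi}). \tag{23}$$

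In both cases $\ln(Q/Q_{\rm id})=\frac12\ln\Gamma+O(1/N)$, whose leading term is the prediction of Ref. [1]. The implicit term oscillates in $L$ with a period close to two diameters. In three dimensions its leading form is the same in the open and closed systems. In two dimensions it differs by the factor $e^{-\Gamma\dot m^2/(2\rho)}$, which survives as $L\to\infty$.

## V. Spin lattice

Consider the nearest-neighbour Ising model with coupling $J$ and field $H$, and regard the down spins as particles. This is a lattice gas with $z=e^{-(2H+4dJ)/T}$ and $M=V-2N$. The Mayer function is $f(0)=-1$ on site and $f=\tau=e^{4J/T}-1$ between neighbours. Equation (14) applies at any temperature when $z$ is small.

### A. Ideal case

For $J=0$ the structure factor is constant, so $\mathcal R_L=\Delta_L=0$. Since $M$ changes in steps of two, the leading term of Eq. (15) is $-\frac12\ln[\frac\pi2\langle(\Delta\hat M)^2\rangle]$.

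### B. Nonideal case

At weak coupling the ring formula for $\Delta_L$ holds in any field. First note that a graph of class (iii) has at least $2L$ bonds of weight $\tau$.

- If $\mathcal W=w\mathbb Z$, take an axis along which $w$ has a nonzero component. Every half-integer level is crossed by at least two bonds, since the end of a single crossing bond would be a node.
- If $\mathcal W$ has higher rank, there is winding along two different axes. Each requires $L$ bonds parallel to it.

The expansion in $\tau$ is a polymer expansion. A connected set of $b$ bonds covering $n$ sites has weight $\tau^b[z/(1+z)]^n$. For $z$ in a complex neighbourhood of a given bounded interval $[0,z']$, it converges uniformly in $L$ when $|\tau|\le\tau_0$ [16], and $\chi(k)=1/(1+z)+O(\tau)$.

Define $\ell$ by $\hat\ell=\ln\chi$. It vanishes to order $\sum_i|x_i|$ in $\tau$, so after reducing $\tau_0$, both $\Delta_L/V$ and $\mathcal R_L/V$ are analytic and bounded in this domain. The coefficients of $\tau^b$ with $b<2L$ in their difference vanish for small $z$, and hence throughout the domain. The Schwarz lemma in $\tau$ gives

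$$|\Delta_L-\mathcal R_L|\le AV\,|\tau/\tau_0|^{2L}. \tag{24}$$

The chain provides an independent check at every coupling. Let $u$ be the ratio of the smaller to the larger eigenvalue of its transfer matrix. Then $\chi(k)\propto|1-ue^{ik}|^{-2}$, so $\ell(x)=u^{|x|}/|x|$ for $x\ne0$. Therefore

$$\Delta_L=\ln(1+u^L),\qquad\mathcal R_L=-\ln(1-u^L),\qquad\Delta_L-\mathcal R_L=\ln(1-u^{2L}). \tag{25}$$

The ring term reproduces the correction of order $u^L$, which is omitted in Ref. [1]. Its error is of order $u^{2L}$.

## VI. Summary and conclusions

For dilute systems with finite-range forces, Eq. (14) splits the nonextensive term into an explicit part, fixed by the equation of state, and an implicit part, fixed by the equation of state and the structure factor. The exponent of the remainder is optimal.

For isotropic fluids this answers the question left open in Ref. [1]. The error of Eq. (1) is the series (15) plus an implicit term of size $L^{(d-1)/2}e^{-L/\xi}$, whose amplitude and phase are given by Eqs. (20) and (21).

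The results for the implicit term require sufficiently low density, or weak coupling on the lattice. We have not estimated the thresholds, and we do not claim that they reach the densities simulated in Ref. [1]. Ensembles with fixed energy and potentials of infinite range are not covered. The explicit series holds in the wider domain described in Appendix C.

## Appendix A

**Existence of a zero.** Suppose that $D\ne0$ for $|\operatorname{Re}m|<1.2\Lambda$. Equation (18) gives $\ln|D|\le A\Lambda$ there, while $|\ln D|\le A\epsilon$ on the imaginary axis.

The Borel–Carathéodory inequality, applied to disks centred on that axis, gives $|\ln D|\le A\Lambda$ for $|\operatorname{Re}m|\le1.15\Lambda$. The three-lines theorem then gives $|\ln D|\le A\Lambda\epsilon^{1/23}$ on the line $\operatorname{Re}m=1.1\Lambda$. On this line, Eq. (18) implies

$$\Big|\int f\,e^{mx_1}\,d^dx\Big|\le A/\epsilon=A\,e^{(10/11)\operatorname{Re}m}.$$

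If this happened for a sequence $z\to0$, the three-lines theorem would extend the bound to all $\operatorname{Re}m\ge0$.

For a complex vector $k$ with $k\cdot k=-m^2$,

$$2(\operatorname{Re}m)^2=|k\cdot k|-\operatorname{Re}(k\cdot k)\le2|\operatorname{Im}k|^2. \tag{A1}$$

By isotropy we would thus have $|\hat f(k)|\le Ae^{(10/11)|\operatorname{Im}k|}$. The Paley–Wiener theorem would confine $f$ to $|x|\le10/11$, contradicting the choice of unit.

**Derivation of Eq. (19).** We use a Pauli–Villars subtraction. Choose $q>d/2$ distinct real numbers $M_l>\kappa$. Solve the Vandermonde system $\sum_l\beta_lM_l^{2n}=\sum_jm_j^{2n}$ for $n=0,\dots,q-1$, and set

$$\hat\ell_*(k)=-\sum_j\ln(k^2+m_j^2)+\sum_l\beta_l\ln(k^2+M_l^2).$$

By construction, $\hat\ell_*=O(|k|^{-2q})$.

In inverse transform, each term $-\ln(k^2+m^2)$ contributes, for $x\neq0$,

$$\int_0^\infty\frac{dt}t\,\frac{e^{-tm^2-|x|^2/4t}}{(4\pi t)^{d/2}}=2\Big(\frac m{2\pi|x|}\Big)^{d/2}K_{d/2}(m|x|).$$

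This holds for real $m>0$, and the resulting formula for $\ell_*$ extends analytically to $\operatorname{Re}m_j>0$. The terms with $M_l$ are $O(e^{-\kappa|x|})$.

By Eq. (A1), the function $D/\prod_j(k^2+m_j^2)$ is analytic and nonzero in the convex tube $|\operatorname{Im}k|\le\kappa$. Hence $W=\hat\ell-\rho\hat c-\hat\ell_*$ extends analytically to this tube. For large $|\operatorname{Re}k|$ it tends to zero and satisfies

$$|W|\le A\big(|\hat c|^2+|k|^{-2q}\big).$$

By Eq. (17) and Plancherel's theorem, $W$ is integrable on each plane of constant $\operatorname{Im}k$, uniformly in the tube. Shifting the contour by $\kappa$ in the direction of $x$ shows that its inverse transform is $O(e^{-\kappa|x|})$. Equation (17) gives the same bound for $c(x)$, which proves Eq. (19). The argument is uniform for nearby complex $z$.

## Appendix B

For hard spheres, Eq. (18) reads $D=1+\rho B+O(\epsilon^{1/5})$, where

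$$B(m)=\int_{|x|<1}e^{mx_1}\,d^dx=(2\pi/m)^{d/2}I_{d/2}(m).$$

Write $m=u+iv$ and $\nu=(d+1)/2$. The large-argument expansion of the Bessel function [17] gives, uniformly in $v$ as $u\to\infty$,

$$\ln B=m-\nu\ln m+b_0+\frac{b_1}m+\frac{b_2}{m^2}+O(u^{-3}),$$

with real $b_i$. Define $u_*$ by $\rho B(u_*)=1$. Then $u_*=\ln(1/\rho)+\nu\ln\ln(1/\rho)+O(1)$.

Consider a zero with $0\le u\le u_*+1$. Since $|B(m)|\le B(u)$, it has $u=u_*+O(1)$. Take the logarithm of $-\rho B=1+O(\epsilon^{1/5})$. Its real and imaginary parts give

$$u-u_*=\Big[\frac\nu2+o(1)\Big]\ln\Big(1+\frac{v^2}{u^2}\Big)+O(\Lambda^{-3}),$$

$$v-\nu\arctan\frac vu\in\pi+2\pi\mathbb Z+o(1).$$

In the first relation we used $|\operatorname{Re}m^{-n}-u^{-n}|\le Au^{-n}\ln(1+v^2/u^2)$ for $n=1,2$.

The second relation leaves two possibilities.

- If $|v|=\pi+o(1)$, then $u-u_*=[\nu\pi^2/2+o(1)]\Lambda^{-2}$.
- If $|v|\ge3\pi-o(1)$, then $u-u_*\ge[9\nu\pi^2/2-o(1)]\Lambda^{-2}$.

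Finally, $D(u_*+\zeta)\to1+e^\zeta$ locally uniformly as $\rho\to0$. By Hurwitz's theorem there is exactly one zero near each of $u_*\pm i\pi$, and it is simple. These two zeros are complex conjugates, and every other zero in the right half of the strip has a strictly larger real part.

## Appendix C

The explicit series extends beyond low density by standard arguments. Assume that the potentials are repulsive or have hard cores. Assume also that, for all large $L$, $\ln\Xi_L$ is analytic and bounded by $AV$ on a fixed connected complex neighbourhood of the segment from $0$ to $z$. Then $\tilde S-S$ has the expansion (15).

Vitali's theorem continues $p$ to this neighbourhood. The function $\Delta_L/V$ is bounded there and, by Eq. (10), exponentially small near $0$. Repeated use of the three-circles theorem shows that it is $O(e^{-\delta L})$ near $z$.

To handle the other angles we follow Ref. [5]. Place $\delta V$ cubes of fixed side greater than $2R$ at mutual distances greater than $R$. Given the particles outside them, the cubes are independent and their partition functions are uniformly bounded. Each cube is therefore empty with probability at least $\delta$. For each species, it contains a single particle of that species, near its centre, with probability at least $\delta$. Hence

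$$|\Xi_L(ze^{i\theta})|\le\Xi_L(z)\,e^{-\delta V|\theta|^2}.$$

It follows that $C/V$ is positive definite and that only small angles matter in Cauchy's formula. There $\Xi_L$ can be replaced by $e^{Vp}$, and Laplace's method gives Eq. (15).

For the Ising ferromagnet, the assumption holds at every temperature and every $H>0$ by the Lee–Yang theorem [18].

For a one-component repulsive gas, Michelen and Perkins [19] prove the required bound when $z<e/\Upsilon$. Here $\Upsilon\le\int|f|$ is their potential-weighted connective constant. Their theorem holds on complete separable metric spaces with a locally finite measure whose distance distributions are absolutely continuous. It can thus be applied to a disjoint union of large tori, where the finite-step integrals that bound $\Upsilon$ take their Euclidean values.
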